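\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage[letterpaper,margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Lip}{Lip}

\title[Lusin approximation with the same Lipschitz constant]{A $C^1$ Lusin approximation that does not increase the Lipschitz constant}
\author{Claude}
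\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a Lipschitz map from a subset of $\R^n$ of finite measure into $\R^m$ agrees, outside a set of arbitrarily small measure, with a $C^1$ map whose Lipschitz constant is no larger. This removes the loss in the constant from the classical theorem of Federer and Whitney. We determine exactly when the same is true on all of $\R^n$. We also show that a bounded monotone map on a ball agrees with a monotone, $\lambda$-Lipschitz, $C^1$ map outside a set of measure $O(1/\lambda)$. For a suitable non-Euclidean norm on the target, the first result fails completely: even agreement on a set of positive measure can be impossible.
\end{abstract}

\maketitle

\section{Introduction}

A map $g$ is a {\em Lusin approximation} of a map $f$ if the set $\{f\neq g\}$ has small Lebesgue measure. By a theorem of Federer and Whitney, every Lipschitz map $f\colon\R^n\to\R^m$ has Lusin approximations of class $C^1$; see \cite{Whi51} and \cite[3.1.16]{Fed69}. This is the standard way to pass from Lipschitz maps to $C^1$ maps in geometric measure theory.

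The approximation comes at a price in the Lipschitz constant. The usual proof, through Whitney's Extension Theorem, gives $\Lip(g)\leq C\Lip(f)$ \cite[Section~6.6]{EG15}. The best bound known to us is $\Lip(g)\leq\Lip(f)+\eps$; see for instance \cite[Section~3]{Men16}. It can be obtained by mollifying $f$ and then approximating the small error. M\"uller's truncation theorem for gradients near a convex set has an arbitrarily small loss of the same kind \cite{Mul99}. On the other hand, Kirszbraun's theorem \cite[2.10.43]{Fed69} extends Lipschitz maps between Euclidean spaces with no loss at all. This leaves the question of whether a loss is necessary in the Federer--Whitney theorem. Equivalently, does a {\em nonexpansive} (that is, $1$-Lipschitz) map have nonexpansive $C^1$ Lusin approximations?

Several neighboring problems have been studied. Azagra and Haj\l asz posed the corresponding questions for convex functions and solved them in the class $C^{1,1}$ \cite{AH21}. Azagra, Drake, and Haj\l asz reached the class $C^2$ for locally strongly convex functions \cite{ADH24}. Deville and Mudarra asked for smooth uniform approximations of a real function with the same boundary values and the same Lipschitz constant, and found them when the constant on the boundary is strictly smaller \cite{DM18}. Deck and Mudarra constructed differentiable convex extensions with sharp Lipschitz constants \cite{DM25}. These results concern real valued functions and rely on convexity or on a strict inequality. The question above is the first order, vector valued counterpart of those in \cite{AH21}. We have not seen it recorded in this form, and to our knowledge it has not been answered. Our main result answers it in all dimensions.

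\begin{theorem}\label{t-main}
Let $W\subset\R^n$ be a measurable set of finite measure, let $f\colon W\to\R^m$ be Lipschitz, and let $\eps>0$. There is a $C^1$ map $g\colon\R^n\to\R^m$ such that
\[
\Lip(g)\leq\Lip(f)\qquad\text{and}\qquad |\{x\in W: g(x)\neq f(x)\}|<\eps .
\]
\end{theorem}

Here $|E|$ denotes Lebesgue outer measure. The difficulty is rigidity. If a nonexpansive map preserves the distance between two points, then it is affine on the segment joining them. Hence the values that $g$ shares with $f$ can force a corner on $g$ far away (Remark~\ref{r-three}). On the whole space this is a real obstruction. Call a nonexpansive map on $\R^n$ {\em line-free} if there is no straight line on which it preserves all distances.

\begin{theorem}\label{t-global}
Let $f\colon\R^n\to\R^m$ be nonexpansive.
\begin{enumerate}
\item If $f$ is line-free and $\eps>0$, there is a nonexpansive $C^1$ map $g\colon\R^n\to\R^m$ with $|\{f\neq g\}|<\eps$ and $\sup|f-g|<\eps$. Moreover,
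\[
\Lip(g-P)\leq\Lip(f-P)+\eps\quad\text{for every linear map }P\colon\R^n\to\R^m.
\]
\item If $f$ is not line-free, then the only nonexpansive map $g\colon\R^n\to\R^m$ with $|\{f\neq g\}|<\infty$ is $f$ itself.
\end{enumerate}
\end{theorem}

The proof is quantitative, and it yields a Lipschitz truncation within the class of monotone maps. Recall that $u\colon W\to\R^n$ is {\em monotone} if $\langle u(x)-u(y),x-y\rangle\geq0$ for all $x,y\in W$.

\begin{theorem}\label{t-monotone}
Let $W\subset B(0,1)\subset\R^n$ and let $u\colon W\to\R^n$ be monotone with $|u|\leq1$. For every $\lambda>0$ there is a monotone $C^1$ map $v\colon\R^n\to\R^n$ such that
\[
\Lip(v)\leq\lambda\qquad\text{and}\qquad|\{x\in W:v(x)\neq u(x)\}|\leq C(n)/\lambda .
\]
\end{theorem}

The map $u(x)=\operatorname{sgn}(x_1)e_1$ shows that the rate $1/\lambda$ is optimal. After discarding a small set and rescaling, it follows that every measurable monotone map on a set of finite measure has monotone $C^1$ Lusin approximations. When $u$ is the gradient of a convex function, monotone Lipschitz approximations follow from \cite{AH21}, and $C^1$ ones follow from \cite{ADH24} under local strong convexity. For general monotone maps even the Lipschitz statement appears to be new. We do not claim that $v$ is a gradient when $u$ is.

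The argument with a small loss works for any norm on $\R^m$. Theorem~\ref{t-main} does not.

\begin{theorem}\label{t-norm}
Let $Q=[-1,1]^2$ with the Euclidean metric. There are a normed space $Y$ of dimension $10$ and an isometric embedding $f\colon Q\to Y$ such that $|\{f=g\}|=0$ for every nonexpansive $C^1$ map $g\colon Q\to Y$.
\end{theorem}

The idea behind Theorem~\ref{t-global} is to mollify $f$ at a variable scale that vanishes outside a small set. Doing so increases the Lipschitz constant, by an amount controlled by the variation of the scale. We can pay for this if we have a {\em lift} of $f$, by which we mean a nonexpansive map $(h,\rho)$ into $\R^m\times\R$ that equals $(f,0)$ outside a small set. The extra coordinate $\rho$ then serves as the scale (Proposition~\ref{p-mollify}). We make $\rho$ large where $f$ oscillates, one scale at a time. Each step changes the map on a union of convex bodies, which are long in the directions where the map is almost isometric (Proposition~\ref{p-onescale}). These bodies have small total volume because oscillation persists along such directions (Lemma~\ref{l-transport}). Each step uses only a small fixed fraction of the available room, which allows the interaction between different scales to be absorbed (Proposition~\ref{p-allscales}).

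Section~\ref{s-prelim} collects elementary facts about nonexpansive maps. Section~\ref{s-onescale} constructs a lift at one scale. In Section~\ref{s-lusin} we combine all scales and prove Theorems~\ref{t-main} and~\ref{t-global}. Theorem~\ref{t-monotone} is proved in Section~\ref{s-monotone} and Theorem~\ref{t-norm} in Section~\ref{s-norm}.

\section{Preliminaries}\label{s-prelim}

Balls $B(x,r)$ are closed, products of Euclidean spaces carry the Euclidean norm, and $\|\cdot\|$ is the operator norm. If $K$ is a convex body symmetric about the origin, $\|\cdot\|_K$ is the norm with unit ball $K$. Throughout this section $F\colon\R^n\to\R^d$ is nonexpansive.

\subsection{The defect of a nonexpansive map}

Let $\cP$ be the set of finitely supported probability measures on $\R^n$. For $\mu\in\cP$, write $\bar\mu=\int a\,d\mu(a)$ for its barycenter and $F_\mu=\int F\,d\mu$.

\begin{definition}
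The {\em defect} of $F$ is the nonnegative function
\[
q_F(a,b)=|a-b|^2-|F(a)-F(b)|^2 .
\]
For $\mu,\nu\in\cP$ we set $q_F(\mu,\nu)=\iint q_F\,d\mu\,d\nu$ and $H_F(\mu)=\frac12q_F(\mu,\mu)$.
\end{definition}

We omit the subscript when the map is clear. Expanding the squares, as in the proof of Kirszbraun's theorem, gives
\begin{align}
H(\mu)&=\int(|a|^2-|F(a)|^2)\,d\mu(a)-|\bar\mu|^2+|F_\mu|^2,\label{e-H}\\
q(\mu,\nu)&=H(\mu)+H(\nu)+|\bar\mu-\bar\nu|^2-|F_\mu-F_\nu|^2.\label{e-pair}
\end{align}
By \eqref{e-H}, $H$ is convex on the set of measures with a given barycenter. Taking for $\nu$ the Dirac mass at $\bar\mu$ in \eqref{e-pair}, we obtain
\begin{equation}\label{e-bary}
q(\mu,\delta_{\bar\mu})+|F_\mu-F(\bar\mu)|^2=H(\mu).
\end{equation}
For the measure $(1-t)\delta_a+t\delta_b$ with $0\leq t\leq1$, this implies
\begin{equation}\label{e-segment}
|F((1-t)a+tb)-(1-t)F(a)-tF(b)|^2\leq t(1-t)\,q(a,b).
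\end{equation}

\begin{remark}\label{r-three}
Let $f(x)=|x_2|$ on $\Sigma=[0,1]\times\{-1,0,1\}$. Suppose a nonexpansive function $g$ on $\R^2$ agrees with $f$ outside a subset of $\Sigma$ of length less than $1$. Then it agrees with $f$ at all three points of $\Sigma$ on some vertical line, and by \eqref{e-segment} it has a corner at the middle one. So Theorem~\ref{t-main} fails for length measure on $\Sigma$, although $f$ is the restriction of a polynomial. In contrast, Lusin approximation with no constraint holds for all rectifiable measures \cite{MM24}.
\end{remark}

The next lemma says that the increments of $F$ change slowly along a segment with small defect. The length of the segment plays no role.

\begin{lemma}\label{l-transport}
Let $x,z,w\in\R^n$ and $0\leq t\leq 1$, and put $\chi=|w|^2+q(x+z,x-z)$. Then
\[
|F(x+tz+w)-F(x+tz)-F(x+w)+F(x)|\leq5\sqrt{t\chi}.
\]
\end{lemma}

\begin{proof}
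Let $\mu=\frac12(\delta_{x+z}+\delta_{x-z})$. For $p=x$ and for $p=x+w$, \eqref{e-pair} gives
\[
\tfrac12q(p,x+z)\leq q(\delta_p,\mu)\leq H(\mu)+|w|^2\leq\chi .
\]
Apply \eqref{e-segment} with $a=p$ and $b=x+z$ for both choices of $p$, and subtract. We get
\[
|F(x+tz+(1-t)w)-F(x+tz)-(1-t)(F(x+w)-F(x))|\leq2\sqrt{2t\chi}.
\]
Replacing both factors $1-t$ by $1$ costs at most $2t|w|\leq2\sqrt{t\chi}$.
\end{proof}

\subsection{Averaged derivatives}

Fix a smooth even probability density $\phi$ supported in $B(0,1)$, and let $c_\phi=1+\int|\nabla\phi|$. For a Lipschitz map $G$ on $\R^n$, put $A_0G=DG$ and
\[
A_sG(x)=\int DG(x+sy)\phi(y)\,dy=-\frac1s\int G(x+sy)\otimes\nabla\phi(y)\,dy\qquad(s>0).
\]
This is continuous in $(x,s)$ for $s>0$, and it tends to $DG(x)$ as $s\to0$ whenever $G$ is differentiable at $x$. For every constant vector $c$,
\begin{equation}\label{e-average}
\|A_sG(x)\|\leq\frac{c_\phi}{s}\sup_{B(x,s)}|G-c| .
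\end{equation}
Applying this to $G=F(\cdot+tz)-F$ and using Lemma~\ref{l-transport}, we find
\begin{equation}\label{e-transport}
\|A_sF(x+tz)-A_sF(x)\|\leq5c_\phi\sqrt{t\,\bigl(1+s^{-2}q(x+z,x-z)\bigr)} .
\end{equation}

\subsection{Line-free maps}

The second part of the following lemma is Theorem~\ref{t-global}(2). Its proof follows that of the analogous fact for convex functions in \cite{AH21}.

\begin{lemma}\label{l-lines}
\leavevmode
\begin{enumerate}
\item If $F$ is line-free, $E\subset\R^n$ is bounded, and $c>0$, then the set of all $z$ such that $q(x+z,x-z)\leq c$ for some $x\in E$ is bounded.
\item If $F$ is not line-free and $G$ is nonexpansive with $|\{F\neq G\}|<\infty$, then $G=F$.
\end{enumerate}
In particular, a nonexpansive map that agrees with a line-free map outside a set of finite measure is line-free.
\end{lemma}

\begin{proof}
Let $\pi(a,b)=|a-b|-|F(a)-F(b)|$. Then $\pi(a,b)\leq q(a,b)/|a-b|$, and by the triangle inequality $\pi$ does not increase when $[a,b]$ is replaced by a subsegment. If (1) fails, there are $x_j\to x$ and $z_j$ with $|z_j|\to\infty$, $z_j/|z_j|\to e$, and $\pi(x_j+z_j,x_j-z_j)\to0$. It follows that $\pi$ vanishes for all pairs of points on the line $x+\R e$, a contradiction.

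For (2), suppose $F$ preserves distances on $x+\R e$, where $|e|=1$. By \eqref{e-segment} there is a unit vector $e'$ with $F(x+se)=F(x)+se'$ for all $s\in\R$. Lemma~\ref{l-transport} with $z=se/t$ and $t\to0$ shows that $F(p+se)=F(p)+se'$ for all $p$ and $s$. By Fubini's theorem, almost every line parallel to $e$ meets $\{F=G\}$ in a set that is unbounded in both directions. Since $q_G$ vanishes for pairs of points in this set, \eqref{e-segment} gives $G=F$ on the whole line. By continuity $G=F$ everywhere.
\end{proof}

\section{Lifting a Nonexpansive Map at One Scale}\label{s-onescale}

In this section we add to a nonexpansive map $F\colon\R^n\to\R^d$ a new coordinate that has a prescribed size on a prescribed set. We must also estimate the region in which $F$ is changed.

\subsection{Convex bodies adapted to the defect}

For $\mu\in\cP$ define
\[
\cZ(\mu)=\Bigl\{\int\psi(a)(a-\bar\mu)\,d\mu(a):\ |\psi|\leq1\Bigr\}.
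\]
This compact convex set is symmetric about the origin. Its support function is $\xi\mapsto\int|\langle\xi,a-\bar\mu\rangle|\,d\mu(a)$.

\begin{lemma}\label{l-zonotope}
Let $\mu\in\cP$ and $x=\bar\mu$. For each $p\in x+\frac14\cZ(\mu)$ there is $\mu_p\in\cP$ with barycenter $p$ such that
\begin{equation}\label{e-mix}
H(\tfrac12\nu+\tfrac12\mu_p)\leq H(\nu)+\tfrac94H(\mu)\quad\text{whenever }\nu\in\cP\text{ and }\bar\nu\in x+\tfrac14\cZ(\mu).
\end{equation}
Furthermore, $q(a,b)\leq\frac92H(\mu)$ for all $a,b\in x+\frac1{12}\cZ(\mu)$.
\end{lemma}

\begin{proof}
Write $p=x+\frac14\int\psi(a)(a-x)\,d\mu(a)$ with $|\psi|\leq1$. Let $\mu_p$ have density $1+\frac14(\psi-\int\psi\,d\mu)$ with respect to $\mu$. Then $\mu_p\in\cP$ has barycenter $p$, and $\frac12\mu\leq\mu_p\leq\frac32\mu$. Since $q\geq0$, we have $H(\mu_p)\leq\frac94H(\mu)$.

Let $\nu$ be as in \eqref{e-mix}. Then $\mu_p\leq3\mu_{\bar\nu}$, and $\mu_{\bar\nu}$ has the same barycenter as $\nu$. By \eqref{e-pair},
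\[
q(\nu,\mu_p)\leq3q(\nu,\mu_{\bar\nu})\leq3\bigl(H(\nu)+\tfrac94H(\mu)\bigr).
\]
As $H(\frac12\nu+\frac12\mu_p)=\frac14(H(\nu)+H(\mu_p)+q(\nu,\mu_p))$, this proves \eqref{e-mix}.

For the last claim, note that $p=2b-a$ lies in $x+\frac14\cZ(\mu)$ and that $\nu'=\frac12\delta_a+\frac12\mu_p$ has barycenter $b$. By \eqref{e-bary} and \eqref{e-mix}, $\frac12q(a,b)\leq q(\nu',\delta_b)\leq H(\nu')\leq\frac94H(\mu)$.
\end{proof}

The bodies in the next lemma play the role of Macbeath regions in convex geometry \cite{Mac52}, and we will use them in a covering argument modeled on \cite{ELR70}. Set
\[
C_0=240\,n\,2^{n+1},\qquad\kappa=1/C_0,\qquad C_1=(2C_0(C_0+1))^n .
\]

\begin{lemma}\label{l-cells}
Suppose $F$ is line-free, $x\in\R^n$, and $r>0$. There is a convex body $K$, symmetric about the origin, with the following properties.
\begin{enumerate}
\item $q(a,b)\leq5r^2$ for all $a,b\in x+2K$.
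\item If $\nu\in\cP$, $\bar\nu\in x+2K$, and $H(\nu)\leq2r^2$, then $\int\|a-x\|_K\,d\nu(a)\leq C_0$.
\item $B(0,\kappa r)\subset K$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $\cM=\{\mu\in\cP:\bar\mu=x,\ H(\mu)\leq r^2\}$ is convex. By Lemmas~\ref{l-zonotope} and~\ref{l-lines}(1), the sets $\cZ(\mu)$ with $\mu\in\cM$ are uniformly bounded. One of them has positive volume, since $\cM$ contains the uniform measure on the $2n$ points $x\pm re_i$. Choose $\mu\in\cM$ for which $|\cZ(\mu)|$ is at least half of the supremum of these volumes, and let $K=\frac1{24}\cZ(\mu)$. Then (1) follows from Lemma~\ref{l-zonotope}.

Let $\mu'\in\cM$. Comparing support functions gives $\cZ(\mu)+\cZ(\mu')=2\cZ(\frac12\mu+\frac12\mu')$, and hence
\[
|\cZ(\mu)+\cZ(\mu')|\leq2^{n+1}|\cZ(\mu)| .
\]
If $z\in\cZ(\mu')$ and $L=\|z\|_{\cZ(\mu)}$, then $\cZ(\mu)+[-z,z]$ contains $\lfloor L\rfloor+1$ translates of $\cZ(\mu)$ with disjoint interiors. Thus $L\leq2^{n+1}$, and so $\cZ(\mu')\subset24\cdot2^{n+1}K$. By Auerbach's lemma there are linear functionals $\xi_1,\dots,\xi_n$, bounded by $1$ on $K$, with $\|\cdot\|_K\leq\sum_i|\xi_i|$. Therefore
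\begin{equation}\label{e-moment}
\int\|a-x\|_K\,d\mu'(a)\leq\sum_{i=1}^n\max_{\cZ(\mu')}\xi_i\leq\frac{C_0}{10}\qquad\text{for all }\mu'\in\cM .
\end{equation}

Now let $\nu$ be as in (2) and put $p=2x-\bar\nu$. The measure $\nu'=\frac12\nu+\frac12\mu_p$ has barycenter $x$, and $H(\nu')\leq5r^2$ by \eqref{e-mix}. By convexity, $\mu'=\frac15\nu'+\frac45\delta_x$ belongs to $\cM$. Since $\nu\leq10\mu'$, (2) follows from \eqref{e-moment}. To obtain (3), apply (2) to $\nu=\frac12(\delta_{x+w}+\delta_{x-w})$ with $|w|=r$.
\end{proof}

\subsection{Adding a coordinate}

The lift is given by a proximal formula. Formulas of this type are known to produce Kirszbraun extensions \cite{ALM21,BW10}. Here we include a penalty term, and this term supplies the new coordinate.

\begin{lemma}\label{l-lift}
Let $U\subset\R^n$ and $\theta>0$. There is a nonexpansive map $(G,\sigma)\colon\R^n\to\R^d\times\R$ that equals $(F,0)$ outside $U$, satisfies $|(G,\sigma)-(F,0)|\leq2\theta$ everywhere, and obeys
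\[
\sigma(x)\geq\theta\,\inf\{\mu(U):\mu\in\cP,\ |\bar\mu-x|\leq\theta,\ H_F(\mu)\leq2\theta^2\}\qquad\text{for all }x.
\]
\end{lemma}

\begin{proof}
For $\mu\in\cP$ let $T\mu=(\bar\mu,F_\mu,\theta\mu(U))$, and define
\[
J_x(\mu)=H_F(\mu)+\theta^2\mu(U)^2+2|\bar\mu-x|^2,\qquad J^*(x)=\inf_{\cP}J_x\geq0 .
\]
By \eqref{e-H}, $J_x(\mu)-|T\mu|^2$ is an affine function of $\mu$. Hence, for $0<s<1$,
\[
J^*(x)\leq J_x((1-s)\mu+s\nu)=(1-s)J_x(\mu)+sJ_x(\nu)-s(1-s)|T\mu-T\nu|^2 .
\]
The case $s=\frac12$ shows that $T\mu$ converges along every minimizing sequence for $J_x$, always to the same limit. Denote this limit by $T^*(x)=(b(x),G(x),\sigma(x))$. Letting $\mu$ run through a minimizing sequence and then letting $s\to0$, we get
\[
J_x(\nu)\geq J^*(x)+|T\nu-T^*(x)|^2\qquad\text{for all }\nu\in\cP.
\]
When $\nu$ runs through a minimizing sequence for $J_y$, this becomes
\[
J^*(y)+2|b(y)-x|^2-2|b(y)-y|^2\geq J^*(x)+|T^*(y)-T^*(x)|^2 .
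\]
Adding the same inequality with $x$ and $y$ exchanged gives
\[
|T^*(x)-T^*(y)|^2\leq2\langle b(x)-b(y),x-y\rangle\leq|b(x)-b(y)|^2+|x-y|^2 .
\]
Thus $(G,\sigma)$ is nonexpansive.

If $x\notin U$, then $J_x(\delta_x)=0$, so $T^*(x)=(x,F(x),0)$. For every $x$ we have $J^*(x)\leq J_x(\delta_x)\leq\theta^2$. By \eqref{e-bary},
\[
|F_\mu-F(x)|^2+\theta^2\mu(U)^2\leq\bigl(H_F(\mu)^{1/2}+|\bar\mu-x|\bigr)^2+\theta^2\mu(U)^2\leq2J_x(\mu),
\]
which gives the uniform bound. Finally, the terms of a minimizing sequence eventually satisfy $J_x(\mu)\leq2\theta^2$, and so they are admissible in the infimum in the statement.
\end{proof}

\begin{proposition}\label{p-onescale}
Suppose $F$ is line-free, $E\subset\R^n$ is bounded, and $r>0$. There exist a finite family $\cS$ of pairwise disjoint convex bodies, a compact set $U$, and a nonexpansive map $(G,\sigma)\colon\R^n\to\R^d\times\R$ such that:
\begin{enumerate}
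\item each $S\in\cS$ is symmetric about a point of $E$, and $q_F\leq5r^2$ on $S\times S$;
\item $(G,\sigma)=(F,0)$ outside $U$, and $|U|\leq C_1\sum_{S\in\cS}|S|$;
\item $|(G,\sigma)-(F,0)|\leq2\kappa r$ everywhere;
\item $\sigma\geq\kappa r/2$ on $E$ and on each $S\in\cS$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $x\in E$ let $K_x$ be given by Lemma~\ref{l-cells}, and put $S_x=x+(C_0+1)^{-1}K_x$. Each $S_x$ contains a ball of a fixed radius centered in the bounded set $E$. Hence there is a finite maximal disjoint subfamily $\cS=\{S_{x_i}\}$. Property (1) holds for it. Write $K_i=K_{x_i}$.

We claim that the sets $x_i+K_i$ cover $E$. Given $x\in E$, choose $i$ and $p\in S_x\cap S_{x_i}$. If $z\in K_x$, then $p\pm z\in x+2K_x$. So the measure $\nu=\frac12(\delta_{p+z}+\delta_{p-z})$ satisfies $H(\nu)\leq\frac54r^2$, and its barycenter lies in $x_i+2K_i$. By Lemma~\ref{l-cells}(2),
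\[
\|z\|_{K_i}\leq\int\|a-x_i\|_{K_i}\,d\nu(a)\leq C_0 .
\]
Thus $K_x\subset C_0K_i$, and $\|x-x_i\|_{K_i}\leq\|x-p\|_{K_i}+\|p-x_i\|_{K_i}\leq1$, as claimed.

Apply Lemma~\ref{l-lift} with $U=\bigcup_i(x_i+2C_0K_i)$ and $\theta=\kappa r$. This gives (2) and (3). For (4), let $x\in x_i+K_i$, and suppose $|\bar\mu-x|\leq\theta$ and $H(\mu)\leq2\theta^2$. Then $\bar\mu\in x_i+2K_i$ by Lemma~\ref{l-cells}(3). Lemma~\ref{l-cells}(2) and Markov's inequality give $\mu(U)\geq\frac12$. Hence $\sigma(x)\geq\theta/2$.
\end{proof}

\section{The Lusin Property for Nonexpansive Maps}\label{s-lusin}

In the first two subsections $f\colon\R^n\to\R^m$ is a line-free nonexpansive map, and $\beta\colon\R^n\to[0,\infty)$ is a bounded function with bounded support. It need not be measurable. One should think of $\beta(x)$ as the scale up to which $f$ must be smoothed at $x$.

\subsection{A Sequence of Lifts}

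We build a lift whose last coordinate dominates $\beta$, working from large scales to small ones. The constants
\[
\alpha=\frac1{2C_1},\qquad\gamma=\frac{\kappa\sqrt\alpha}{4},\qquad\tau=\frac{\gamma}{10},\qquad M=\max\Bigl\{\frac{1280}{(\gamma\tau)^2},\,4C_1\Bigr\}
\]
depend only on $n$.

\begin{construction}\label{c-lifts}
Assume $\sup\beta>0$. For $k\geq0$ put
\[
r_k=\gamma^{-1}\tau^k\sup\beta,\qquad B_k=\{x:\gamma r_{k+1}<\beta(x)\leq\gamma r_k\}.
\]
The sets $B_k$ partition $\{\beta>0\}$. We define line-free nonexpansive maps $F_k=(h_k,\rho_k)$ from $\R^n$ to $\R^m\times[0,\infty)$, beginning with $F_0=(f,0)$.

Given $F_k$, apply Proposition~\ref{p-onescale} to it with $r=r_k$ and with the set
\[
E_k=\{x\in B_k:\rho_k(x)\leq r_k\}.
\]
We obtain a family $\cS_k$, a compact set $U_k$, and a nonexpansive map $(h',\rho',\sigma)$ into $\R^m\times\R\times\R$. Define
\[
h_{k+1}=(1-\alpha)h_k+\alpha h',\qquad\rho_{k+1}=\bigl((1-\alpha)\rho_k^2+\alpha(\rho')^2+\alpha\sigma^2\bigr)^{1/2}.
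\]
Convexity of the square and the triangle inequality in $\R^3$ give
\begin{equation}\label{e-step}
|F_{k+1}(a)-F_{k+1}(b)|^2\leq(1-\alpha)|F_k(a)-F_k(b)|^2+\alpha|a-b|^2 .
\end{equation}
So $F_{k+1}$ is nonexpansive. It equals $F_k$ outside $U_k$, and hence it is line-free by Lemma~\ref{l-lines}.
\end{construction}

\begin{lemma}\label{l-properties}
The maps in Construction~\ref{c-lifts} have the following properties.
\begin{enumerate}
\item $|F_{k+1}-F_k|\leq8\gamma r_k$ everywhere.
\item If $j>k$, then $\rho_j\geq\gamma r_k$ on $B_k$ and on each $S\in\cS_k$.
\item If $j>k$, then every member of $\cS_j$ is disjoint from every member of $\cS_k$.
\item Let $N_k=\sum_{j<k}\mathbf 1_{U_j}$. Then $q_{F_k}(a,b)\geq(1-\alpha)^{N_k(a)+N_k(b)}q_f(a,b)$ for all $a,b$.
\end{enumerate}
\end{lemma}

\begin{proof}
The reasoning behind \eqref{e-step} also gives
\[
|F_{k+1}-F_k|\leq\sqrt\alpha\,|(h',\rho',\sigma)-(F_k,0)|\leq2\sqrt\alpha\,\kappa r_k=8\gamma r_k,
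\]
which is (1). On $E_k$ and on each $S\in\cS_k$ we have $\rho_{k+1}\geq\sqrt\alpha\,\sigma\geq2\gamma r_k$. On $B_k\setminus E_k$ we have $\rho_{k+1}\geq\sqrt{1-\alpha}\,r_k\geq2\gamma r_k$. By (1), all later steps together change this coordinate by at most $8\gamma r_k\tau/(1-\tau)\leq\gamma r_k$. This proves (2).

Let $S\in\cS_j$ have center $x\in E_j$, and let $x\pm z\in S$. By \eqref{e-segment} with $t=\frac12$,
\[
\rho_j(x+z)+\rho_j(x-z)\leq2\rho_j(x)+\sqrt5\,r_j\leq5r_j .
\]
Since $\rho_j\geq0$, we have $\rho_j\leq5r_j<\gamma r_k$ on $S$ whenever $k<j$. Now (3) follows from (2).

Finally, \eqref{e-step} says that $q_{F_{k+1}}(a,b)\geq(1-\alpha)q_{F_k}(a,b)$, and the two defects are equal when $a,b\notin U_k$. This gives (4) by induction.
\end{proof}

The next proposition is the main estimate of the paper. Although the bodies in $\cS_k$ are adapted to $F_k$, its hypothesis involves only the original map $f$.

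\begin{proposition}\label{p-allscales}
Let $0<t\leq1$, and let $\Omega\subset\R^n$ be a measurable set such that
\begin{equation}\label{e-hyp}
x+tz\in\Omega\quad\text{whenever}\quad\beta(x)>0\ \text{ and }\ q_f(x+z,x-z)\leq M\beta(x)^2 .
\end{equation}
Then there is a nonexpansive map $(h,\rho)\colon\R^n\to\R^m\times[0,\infty)$ with
\[
\rho\geq\beta,\qquad|h-f|\leq9\sup\beta,\qquad|\{(h,\rho)\neq(f,0)\}|\leq Mt^{-n}|\Omega| .
\]
\end{proposition}

\begin{proof}
We may assume $\sup\beta>0$. By Lemma~\ref{l-properties}(1) and (2), the maps $F_k$ converge uniformly to a nonexpansive map $(h,\rho)$ satisfying the first two inequalities. This map equals $(f,0)$ outside $\bigcup_jU_j$, so it remains to estimate $\sum_j|U_j|$.

Fix $k$, and let $S\in\cS_j$ with $j<k$. We claim that
\begin{equation}\label{e-dichotomy}
|S|\leq\alpha\int_SN_k+2t^{-n}|S\cap\Omega| .
\end{equation}
This is clear if $\int_SN_k\geq|S|/\alpha$, so suppose otherwise. Let $x\in B_j$ be the center of $S$. By symmetry and Markov's inequality, the set
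\[
T=\{z\in S-x:N_k(x+z)+N_k(x-z)\leq4/\alpha\}
\]
has measure at least $|S|/2$. Since $N_j\leq N_k$ and $(1-\alpha)^{-1/\alpha}\leq4$, Lemma~\ref{l-properties}(4) shows that each $z\in T$ satisfies
\[
q_f(x+z,x-z)\leq4^4\,q_{F_j}(x+z,x-z)\leq1280\,r_j^2\leq M\beta(x)^2 .
\]
In the last step we used $\beta(x)>\gamma\tau r_j$. By \eqref{e-hyp} and the convexity of $S$, we have $x+tT\subset S\cap\Omega$. This proves \eqref{e-dichotomy}.

The bodies in all the families $\cS_j$ are pairwise disjoint. Summing \eqref{e-dichotomy} therefore gives
\[
\int N_k=\sum_{j<k}|U_j|\leq C_1\sum_{j<k}\sum_{S\in\cS_j}|S|\leq\frac12\int N_k+2C_1t^{-n}|\Omega| .
\]
The integral is finite because each $U_j$ is compact. Hence $\sum_{j<k}|U_j|\leq4C_1t^{-n}|\Omega|$ for every $k$.
\end{proof}

\subsection{Mollification at a Variable Scale}

We now use the extra coordinate to mollify $f$.

\begin{proposition}\label{p-mollify}
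For each $\eta\in(0,1)$ there is a constant $M_\eta$, depending only on $n$ and $\eta$, with the following property. Suppose that $\ell>0$, that $\beta\leq\ell$, and that $t$ and $\Omega$ satisfy \eqref{e-hyp} with $M_\eta$ in place of $M$. Then there are a nonexpansive map $g\colon\R^n\to\R^m$ and a continuous function $s$ with $\beta\leq s\leq\ell$ such that
\[
|g-f|\leq2s,\qquad|\{s>0\}|\leq Mt^{-n}|\Omega|,
\]
and $\|Dg(x)-A_{s(x)}f(x)\|\leq\eta$ for almost every $x$.
\end{proposition}

\begin{proof}
Let $L=38c_\phi/\eta$ and $M_\eta=4L^6M$. Then Proposition~\ref{p-allscales} applies to the function $2L^3\beta$ and yields a map $(h,\rho)$. We first move $h$ closer to $f$. Put $\vartheta=2L^{-4}$ and
\[
\tilde h=(1-\vartheta)f+\vartheta h,\qquad\tilde\rho=L^{-2}\bigl(\rho^2+|h-f|^2\bigr)^{1/2}.
\]
Apply the identity
\[
|(1-\vartheta)y+\vartheta y'|^2+\vartheta(1-\vartheta)|y-y'|^2=(1-\vartheta)|y|^2+\vartheta|y'|^2
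\]
to increments of $f$ and $h$. Since $L^{-4}\leq\vartheta(1-\vartheta)$, it shows that $(\tilde h,\tilde\rho)$ is nonexpansive. The bounds $\rho\geq2L^3\beta$ and $|h-f|\leq18L^3\ell$ give
\begin{equation}\label{e-tilde}
\tilde\rho\geq2L\beta,\qquad|\tilde h-f|\leq\min\{2\tilde\rho/L^2,\ 36\ell/L\}.
\end{equation}

For $x\in\R^n$ and $r\geq0$ define
\[
(\Phi,R)(x,r)=\int(\tilde h,\tilde\rho)(x+ry)\,\phi(y)\,dy .
\]
This map is nonexpansive on $\R^n\times[0,\infty)$. Indeed, by Jensen's inequality and the evenness of $\phi$, the square of its increment between $(x,r)$ and $(x',r')$ is at most
\[
\int|x-x'+(r-r')y|^2\phi(y)\,dy\leq|x-x'|^2+|r-r'|^2 .
\]
In particular $r\mapsto\min\{R(x,r)/L,\ell\}$ is a strict contraction of $[0,\ell]$. Let $s(x)$ be its fixed point, and set $g(x)=\Phi(x,s(x))$. Then
\[
|g(x)-g(x')|^2+L^2|s(x)-s(x')|^2\leq|x-x'|^2+|s(x)-s(x')|^2 .
\]
Hence $g$ is nonexpansive and $\Lip(s)\leq2/L$. If $\tilde\rho(x)=0$ then $s(x)=0$, and this gives the bound on $|\{s>0\}|$.

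Suppose $s(x)<\ell$. Then $|Ls(x)-\tilde\rho(x)|=|R(x,s(x))-R(x,0)|\leq s(x)$. It follows that $\tilde\rho\leq(L+2)s(x)\leq2Ls(x)$ on $B(x,s(x))$. Together with \eqref{e-tilde} this gives
\begin{equation}\label{e-close}
s(x)\geq\beta(x)\qquad\text{and}\qquad|\tilde h-f|\leq36s(x)/L\ \text{ on }B(x,s(x)).
\end{equation}
If $s(x)=\ell$, then \eqref{e-close} follows directly from $\beta\leq\ell$ and \eqref{e-tilde}. In both cases we deduce $|g(x)-f(x)|\leq2s(x)$.

On $\{s=0\}$ we have $g=f$, so $Dg=A_0f$ almost everywhere there. The map $\Phi$ is smooth for $r>0$. At almost every point of the open set $\{s>0\}$ we therefore have
\[
Dg(x)=A_{s(x)}\tilde h(x)+\partial_r\Phi(x,s(x))\otimes\nabla s(x).
\]
The last term has norm at most $2/L$. By \eqref{e-average} and \eqref{e-close}, the first term differs from $A_{s(x)}f(x)$ by at most $36c_\phi/L$. The sum of these errors is at most $\eta$.
\end{proof}

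To choose $\beta$, we measure the oscillation of $Df$ below the scale $\ell$ by
\[
\omega_\ell f(x)=\sup_{0<r\leq\ell}\|A_rf(x)-A_\ell f(x)\| .
\]
This function is lower semicontinuous. It tends to $0$ as $\ell\to0$ at every point where $f$ is differentiable, hence almost everywhere by Rademacher's theorem.

\begin{corollary}\label{c-truncation}
Let $\eta\in(0,1)$ and $\ell>0$, and let $D\subset\R^n$ be a ball. Let $D^*$ be a convex set containing $x+z$ whenever $x\in D$ and $q_f(x+z,x-z)\leq M_\eta\ell^2$. There is a nonexpansive map $g\colon\R^n\to\R^m$ such that:
\begin{enumerate}
\item $|g-f|\leq2\ell$ and $|\{g\neq f\}|\leq C(n,\eta)\,|D^*\cap\{\omega_\ell f>\eta/2\}|$;
\item $\|Dg-A_\ell f\|\leq2\eta$ almost everywhere on $D\cup\{\omega_\ell f\leq\eta\}$;
\item $\Lip(g-P)\leq\Lip(f-P)+\eta$ for every linear map $P$.
\end{enumerate}
\end{corollary}

\begin{proof}
For $x\in D$, let $\beta(x)$ be the supremum of all $r\in(0,\ell]$ with $\|A_rf(x)-A_\ell f(x)\|>\eta$. Put $\beta(x)=0$ if there is no such $r$ or if $x\notin D$. Define $t\in(0,1)$ and $\Omega$ by
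\[
5c_\phi\sqrt{t(1+M_\eta)}=\eta/5,\qquad\Omega=D^*\cap\{\omega_\ell f>\eta/2\}.
\]
Suppose $r=\beta(x)>0$ and $q_f(x+z,x-z)\leq M_\eta r^2$. By continuity, $\|A_rf(x)-A_\ell f(x)\|\geq\eta$. By \eqref{e-transport}, each of $A_rf$ and $A_\ell f$ changes by at most $\eta/5$ from $x$ to $x+tz$. Hence $\omega_\ell f(x+tz)\geq3\eta/5$. Since $D^*$ contains $x$ and $x+z$, we conclude that $x+tz\in\Omega$.

Proposition~\ref{p-mollify} now provides $g$ and $s$, and (1) follows. Since $\beta\leq s\leq\ell$, the definition of $\beta$ and continuity in $r$ give $\|A_{s(x)}f(x)-A_\ell f(x)\|\leq\eta$ at every point of $D\cup\{\omega_\ell f\leq\eta\}$ where $f$ is differentiable. This proves (2). Property (3) holds because $\|A_{s(x)}f(x)-P\|\leq\Lip(f-P)$ almost everywhere.
\end{proof}

\subsection{The Limit Map}

Repeating Corollary~\ref{c-truncation} with summable errors produces a continuous derivative.

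\begin{proof}[Proof of Theorem~\ref{t-global}]
Part (2) is contained in Lemma~\ref{l-lines}. For part (1), assume $\eps<1$, and put $f_0=f$ and $\eta_j=2^{-j-1}\eps$ for $j\geq1$.

Suppose a line-free nonexpansive map $f_{j-1}$ has been constructed. Apply Corollary~\ref{c-truncation} to it with $\eta=\eta_j$, with $D=B(0,j)$, and with a small $\ell=\ell_j\leq\eta_j/2$. Call the resulting map $f_j$. By Lemma~\ref{l-lines}(1), we may take for $D^*$ a ball that does not depend on $\ell_j$. By dominated convergence, $|D^*\cap\{\omega_\ell f_{j-1}>\eta_j/2\}|\to0$ as $\ell\to0$. So for all sufficiently small $\ell_j$ we have
\begin{equation}\label{e-summable}
\begin{gathered}
|\{f_j\neq f_{j-1}\}|\leq\eta_j,\qquad|f_j-f_{j-1}|\leq\eta_j,\\
\Lip(f_j-P)\leq\Lip(f_{j-1}-P)+\eta_j\quad\text{for every linear }P.
\end{gathered}
\end{equation}
In particular $f_j$ is line-free. The matrix field $T_j=A_{\ell_j}f_{j-1}$ is Lipschitz, and
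\begin{equation}\label{e-nearT}
\|Df_j-T_j\|\leq2\eta_j\quad\text{almost everywhere on }B(0,j).
\end{equation}
When choosing $\ell_{j+1}$ at the next step, we also require $\ell_{j+1}\Lip(T_j)\leq\eta_j$. Since $T_{j+1}(x)$ is an average of $Df_j$ over $B(x,\ell_{j+1})$, it then follows from \eqref{e-nearT} that
\[
\|T_{j+1}-T_j\|\leq3\eta_j\quad\text{on }B(0,j-1).
\]

Thus $T_j$ converges locally uniformly to a continuous field $T$, and $Df_j\to T$ in $L^\infty_{\mathrm{loc}}$ by \eqref{e-nearT}. The maps $f_j$ converge uniformly to a nonexpansive map $g$. Its distributional derivative is $T$, so $g$ is $C^1$. The remaining assertions follow by summing \eqref{e-summable}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-main}]
We may assume $\Lip(f)=1$. Choose a ball $B$ with $|W\setminus B|<\eps/2$. Extend $f$ to $\R^n$ by Kirszbraun's theorem, and precompose the extension with the nearest point projection onto $B$. The resulting map is nonexpansive and equals $f$ on $W\cap B$. It is bounded, hence line-free. Now apply Theorem~\ref{t-global}(1) with $\eps/2$.
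\end{proof}

\section{Truncation of Monotone Maps}\label{s-monotone}

We pass between monotone and nonexpansive maps by Minty's correspondence \cite{Min62}. It rests on the identity
\begin{equation}\label{e-minty}
|x+y/\lambda|^2-|x-y/\lambda|^2=\tfrac4\lambda\langle x,y\rangle .
\end{equation}
A $C^1$ nonexpansive map may correspond to a monotone graph with vertical tangents, so Theorem~\ref{t-main} alone does not suffice. We avoid this by first making the derivative uniformly close to the identity matrix $I$. We need the following known bound (see \cite[Section~5]{AA99}), whose short proof we include.

\begin{lemma}\label{l-BV}
If $w\colon\R^n\to\R^n$ is monotone and Lipschitz with $|w|\leq3$, then $\int_{B(0,6)}\|Dw\|\leq2|B(0,9)|$.
\end{lemma}

\begin{proof}
The map $\id+w$ is injective and sends $B(0,6)$ into $B(0,9)$. By monotonicity all singular values of $I+Dw$ are at least $1$. Hence $\|Dw\|\leq1+\|I+Dw\|\leq2|\det(I+Dw)|$, and the area formula gives the claim.
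\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-monotone}]
We may assume $\lambda\geq64c_\phi$, since otherwise $v=0$ will do. Extend $u$ by setting $u(x)=3x/|x|$ for $|x|\geq3$. On this region $u$ is the gradient of the convex function $3|x|$. For $a\in W$, $|e|=1$, and $R\geq3$ we have $\langle3e-u(a),Re-a\rangle\geq2R-4>0$. So the extension is monotone. By \eqref{e-minty}, the formula
\[
f(x+u(x)/\lambda)=x-u(x)/\lambda
\]
defines a nonexpansive map on a subset of $\R^n$. Extend it to $\R^n$ by Kirszbraun's theorem, and write $f=\id-\frac2\lambda w$. Then
\begin{equation}\label{e-w}
0\leq\tfrac\lambda4\,q_f(a,b)=\langle w(a)-w(b),a-b\rangle-\tfrac1\lambda|w(a)-w(b)|^2 .
\end{equation}
Thus $w$ is monotone and Lipschitz, and $w(z)=3z/|z|$ for $|z|\geq4$. Letting $R\to\infty$ in $\langle3e-w(z),Re-z\rangle\geq0$ shows that $|w|\leq3$ everywhere. The right side of \eqref{e-w} tends to infinity as $a$ and $b$ go to opposite ends of a line, so $f$ is line-free.

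For $r>0$ we have $A_rf=I-\frac2\lambda A_rw$. By \eqref{e-average}, $\|A_1f-I\|\leq6c_\phi/\lambda\leq\frac18$. If $\omega_1f(z)>\frac1{16}$, then
\[
\sup_{0<r\leq1}\|A_rw(z)\|>\lambda/64\geq1 .
\]
Since $\|Dw\|\leq\frac34$ outside $B(0,4)$, this forces $z\in B(0,5)$. It also forces the Hardy--Littlewood maximal function of $\|Dw\|\mathbf 1_{B(0,6)}$ to exceed $c(n)\lambda$ at $z$. The weak type $(1,1)$ inequality and Lemma~\ref{l-BV} give $|\{\omega_1f>\frac1{16}\}|\leq C(n)/\lambda$.

Apply Corollary~\ref{c-truncation} with $\eta=\frac18$, $\ell=1$, $D=B(0,5)$, and $D^*=\R^n$. Here $D\cup\{\omega_1f\leq\eta\}=\R^n$. We obtain a nonexpansive map $f_1$ with $\Lip(f_1-\id)\leq\frac38$ and $|\{f_1\neq f\}|\leq C(n)/\lambda$. It is line-free by Lemma~\ref{l-lines}. Theorem~\ref{t-global}(1) with $\eps=1/\lambda$ then yields a nonexpansive $C^1$ map $g$ such that
\[
\Lip(g-\id)\leq\tfrac12\qquad\text{and}\qquad|\{g\neq f\}|\leq C(n)/\lambda .
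\]

The map $\Pi=\frac12(\id+g)$ satisfies $\Lip(\Pi-\id)\leq\frac14$. So it is a $C^1$ diffeomorphism of $\R^n$ with $\Lip(\Pi^{-1})\leq\frac43$. Define $v=\lambda(\id-\Pi)\circ\Pi^{-1}$. This map is $C^1$, and $\Lip(v)\leq\lambda/3$. If $x=\Pi(z)$, then
\[
x+v(x)/\lambda=z\qquad\text{and}\qquad x-v(x)/\lambda=g(z).
\]
Since $g$ is nonexpansive, \eqref{e-minty} shows that $v$ is monotone.

Finally, let $x\in W$ and $z=x+u(x)/\lambda$. If $g(z)=f(z)$, then $\Pi(z)=x$, and hence $v(x)=u(x)$. Thus $\{x\in W:v(x)\neq u(x)\}$ lies in the image of $\{g\neq f\}$ under the nonexpansive map $\frac12(\id+f)$. Its measure is therefore at most $C(n)/\lambda$.
\end{proof}

\section{Failure of the Lusin Property for a Normed Target}\label{s-norm}

We now construct the example in Theorem~\ref{t-norm}. The norm is chosen so that a nonexpansive competitor must respect one-sided bounds on directional derivatives. These bounds determine its polynomial components. An argument in the style of Korovkin's theorem \cite{Kor53} then determines a partial derivative of the remaining component, which we choose to have a dense set of corners.

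\begin{proof}[Proof of Theorem~\ref{t-norm}]
Let $\varphi$ be a bounded increasing function on $[-1,1]$ that jumps at each rational point of $(-1,1)$ and is continuous at each irrational point. Put $\psi(x)=\int_0^{x_1}\varphi$. Let $V$ be the span of $\psi$ and the nine monomials in $x_1,x_2$ of degrees $1$, $2$, and $3$, normed by the Lipschitz constant on $Q$. Let $Y=V^*$ and define $f(x)(v)=v(x)$. Then $f$ is nonexpansive. It is isometric because $V$ contains the linear functions.

Suppose $g\colon Q\to Y$ is nonexpansive and $C^1$, and that $E=\{f=g\}$ has positive measure. Let $O$ be the interior of the convex hull of $E$; it contains almost all of $E$. For $v\in V$ define the $C^1$ function $Tv(x)=g(x)(v)$. The operator $T$ is linear, $\Lip(Tv)\leq\Lip(v)$, and $Tv=v$ on $E$.

The map $(Tx_1,Tx_2)\colon Q\to\R^2$ is nonexpansive, since its inner product with each unit vector is. It equals the identity on $E$, so by \eqref{e-bary} it equals the identity on $O$. Let $v\in V$ and $|e|=1$. For $s>0$, at every point of $O$ we have
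\[
1+s\,\partial_eTv=\partial_eT(\langle e,\cdot\rangle+sv)\leq\operatorname*{ess\,sup}_Q|e+s\nabla v|\leq1+s\operatorname*{ess\,sup}_Q\partial_ev+\tfrac12s^2\Lip(v)^2 .
\]
Letting $s\to0$ gives
\begin{equation}\label{e-onesided}
\partial_eTv\leq\operatorname*{ess\,sup}_Q\partial_ev\quad\text{on }O.
\end{equation}
Applied to $\pm v$, this shows that $\partial_ev=0$ implies $\partial_eTv=0$ on $O$.

Fix $k\in\{2,3\}$ and let $v_j=(x_1+jx_2)^k$ for $j=0,\dots,4$. Then $(j\partial_1-\partial_2)Tv_j=0$ on $O$. Since $v_j$ is a polynomial in $j$ of degree at most $3$, we also have
\[
\sum_{j=0}^4(-1)^j\binom4jTv_j=0 .
\]
Apply $\prod_{j=1}^4(j\partial_1-\partial_2)$ to this identity in the sense of distributions on $O$. As $\partial_2Tv_0=0$, we get $\partial_1^4Tv_0=0$. So $Tv_0$ is a polynomial on $O$. It agrees with $v_0=x_1^k$ on a set of positive measure, hence on all of $O$.

Now fix $a\in O$ with $a_1$ irrational, and let $\eps>0$. Since $\varphi$ is bounded and is continuous at $a_1$, there is $N$ such that $|\varphi(s)-\varphi(a_1)|\leq\eps+3N(s-a_1)^2$ for all $s\in[-1,1]$. The two functions
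\[
v_\pm(x)=\pm\bigl(\psi(x)-\varphi(a_1)x_1\bigr)-N\bigl((x_1-a_1)^3+a_1^3\bigr)
\]
belong to $V$ and satisfy $\partial_1v_\pm\leq\eps$ almost everywhere. The operator $T$ fixes $x_1$, $x_1^2$, and $x_1^3$ on $O$, so \eqref{e-onesided} at the point $a$ gives $|\partial_1T\psi(a)-\varphi(a_1)|\leq\eps$. Hence $\partial_1T\psi(a)=\varphi(a_1)$ for every $a\in O$ with $a_1$ irrational. The function $\partial_1T\psi$ is therefore discontinuous at each point of $O$ with rational first coordinate. This contradicts the assumption that $g$ is $C^1$.
\end{proof}

\end{document}
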